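\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint,fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Calder\'on--Zygmund theory for monotone equations]{Calder\'on--Zygmund theory for monotone equations under mean oscillation conditions alone}
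\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Calder\'on--Zygmund estimates with every exponent $s>1$ for scalar equations
\[
\div A(x,Du)=\div A(x,F)
\]
with generalized Orlicz growth. Apart from growth, the only hypothesis is that $A$ is monotone up to an error which is small in the mean. We assume no ellipticity, strict monotonicity, continuity or variational structure in the gradient variable, and no point-wise condition in $x$. The result is new already for autonomous monotone fields of $p$-growth, and for the $p(x)$-Laplacian, where it allows discontinuous exponents. We also prove H\"older continuity and higher integrability under a Muckenhoupt-type mean version of the condition (A1). An example shows that the gradient can be unbounded even when the dependence on $x$ is H\"older continuous.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns weak solutions $u:\Omega\to\R$ of
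\begin{equation}\tag{$\div A;F$}\label{eq:main}
\div A(x,Du)=\div A(x,F)
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge2$, where $A(x,\xi)\cdot\xi$ has the size of a generalized Orlicz function $\phi(x,|\xi|)$. We ask which hypotheses on $A$ are really needed for the implication
\begin{equation}\tag{$\Rightarrow W^{1,s}$}\label{eq:CZ}
\phi(\cdot,|F|)\in L^s_\loc(\Omega)\quad\Longrightarrow\quad\phi(\cdot,|Du|)\in L^s_\loc(\Omega)\qquad\text{for all }s>1 .
\end{equation}

For the $p$-Laplacian, \eqref{eq:CZ} goes back to Iwaniec \cite{Iwa}. Coefficients of vanishing mean oscillation were treated by Di Fazio \cite{DiF} for linear equations and by Kinnunen--Zhou \cite{KZ} for the $p$-Laplacian. The implication was proved for variable exponents by Acerbi--Mingione \cite{AM05}, and for double phase equations by Colombo--Mingione \cite{CM} and De Filippis--Mingione \cite{DM}. H\"ast\"o, Lee and Ok \cite{HLO} then introduced a vanishing mean oscillation condition (VMA1) for general equations and derived \eqref{eq:CZ} from it. Their theorem has two further hypotheses, neither of which is a mean oscillation condition.

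The first is \emph{ellipticity}: $A(x,\cdot)$ is $C^1$ away from the origin, and the ellipticity ratio of $D_\xi A(x,\xi)$ is bounded on the spheres $\{|\xi|=t\}$. This is called quasi-isotropy. It makes the solutions of the frozen equation Lipschitz continuous, and $u$ is compared with them. Lipschitz bounds are also known for several degenerate autonomous problems with special structure, such as uniformly convex, quasiuniformly convex, orthotropic and distance-type integrands \cite{BBLV,FF,LOS,MM,Str}. For a general monotone field of $p$-growth, even one independent of $x$, we know of no gradient estimate beyond the small gain given by Gehring's lemma.

The second is \emph{point-wise comparability} of $\phi(x,t)$ and $\phi(y,t)$ at nearby points. It is expressed by the conditions (A0) and (A1) of \cite{HH}, and in \cite{HLO} by the variant (SA1). For a weighted energy $w(x)t^p$ it has long been known that averages of $w$ are what matters \cite{FKS,HKM}; the corresponding Calder\'on--Zygmund theory is in \cite{BDGP}, and \cite{BK} treats weighted double phase equations. Under nonstandard growth, point-wise conditions have only recently begun to be replaced by Muckenhoupt conditions. Adamadze, Diening, Kopaliani and Ok \cite{ADKO} did this for the double phase model. Adamadze, Balci and Diening \cite{ABD} obtained higher integrability and local boundedness for the $p(x)$-Laplacian with exponents that may be discontinuous.

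We show that both hypotheses can be removed altogether. Table~\ref{table} places the results in context.

\begin{table}[ht]
\small
\begin{tabular}{llccccc}
Conditions in $x$&Result&$w(x)t^p$&$t^{p(x)}$&$t^p+a(x)t^q$&quasi-isotropic&monotone\\[3pt]
With (A1)&$W^{1,s}$&\cite{KZ}&\cite{AM05,HLO}&\cite{CM,DM}&\cite{HLO}&here\\[3pt]
Mean only&$C^{0,\alpha}$&\cite{FKS,HKM}&here&\cite{ADKO}&here&here\\
&$W^{1,s}$&\cite{BDGP}&here&here, cf.\ \cite{BK}&here&here\\[5pt]
\end{tabular}
\caption{Earlier results and the cases covered in this paper.}\label{table}
\end{table}

\begin{definition}\label{def:growth}
Let $1<p\le q$ and $L\ge1$. Let $\phi:\Omega\times[0,\infty)\to[0,\infty)$ be measurable in $x$, with $0<\phi(\cdot,1)\in L^1_\loc(\Omega)$ and
\begin{equation}\label{eq:pq}
\Lambda^p\phi(x,t)\le\phi(x,\Lambda t)\le\Lambda^q\phi(x,t)\qquad\text{for }\Lambda\ge1,\ t\ge0 .
\end{equation}
A Borel map $A:\Omega\times\R^n\to\R^n$ has \emph{$\phi$-growth} if
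\begin{equation}\label{eq:growth}
A(x,\xi)\cdot\xi\ge L^{-1}\phi(x,|\xi|)-L\phi(x,1)
\quad\text{and}\quad
|A(x,\xi)|\le L\,\frac{\phi(x,|\xi|+1)}{|\xi|+1}.
\end{equation}
\end{definition}

We always assume $\phi(\cdot,|F|)\in L^1_\loc(\Omega)$. A \emph{weak solution} is a distributional solution $u\in W^{1,1}_\loc(\Omega)$ with $\phi(\cdot,|Du|)\in L^1_\loc(\Omega)$. The letter $Q$ denotes an open cube with sides parallel to the axes, and $Q_r$ has side length $r$. A single quantity will measure both the failure of monotonicity and the oscillation in $x$.

\begin{definition}\label{def:defect}
The \emph{monotonicity defect} of $A$ at level $t$ is
\[
\D_t(x,y):=\sup_{|\xi|,|\zeta|\le t}\big[(A(x,\xi)-A(y,\zeta))\cdot(\xi-\zeta)\big]_- ,
\]
where $a_-:=\max\{-a,0\}$. For $\epsilon>0$ we set
\[
\vartheta(\epsilon):=\sup\bigg\{\frac{\fint_Q\fint_Q\D_t(x,y)\,dx\,dy}{\fint_Q\phi(x,t)\,dx}\ :\ Q\Subset\Omega,\ t\ge1,\ \int_Q\phi(x,t)\,dx\le\epsilon\bigg\}.
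\]
We say that $A$ has \emph{vanishing mean defect}, (VMD), if $\vartheta(\epsilon)\to0$ as $\epsilon\to0^+$.
\end{definition}

If $A$ is monotone and independent of $x$, then $\vartheta\equiv0$. Our main result is the following.

\begin{theorem}\label{thm:CZ}
Let $s>1$. There exist $\delta>0$ and $c\ge1$, depending only on $n,p,q,L$ and $s$, with the following property. Let $A$ have $\phi$-growth, let $\vartheta(\epsilon)\le\delta$ for some $\epsilon>0$, and let $u$ be a weak solution to \eqref{eq:main}. If $\phi(\cdot,|F|)\in L^s_\loc(\Omega)$, then $\phi(\cdot,|Du|)\in L^s_\loc(\Omega)$ and
\[
\fint_{Q_r}\phi(x,|Du|)^s\,dx\le c\bigg(\fint_{Q_{2r}}\phi(x,|Du|)\,dx\bigg)^s+c\fint_{Q_{2r}}\phi(x,|F|+1)^s\,dx
\]
whenever $Q_{2r}\Subset\Omega$ and $c\int_{Q_{2r}}\phi(x,|Du|+|F|+1)\,dx\le\epsilon$. In particular, {\rm(VMD)} implies \eqref{eq:CZ}.
\end{theorem}

For quasi-isotropic fields, (VMA1) implies (VMD) locally (Example~\ref{eg:HLO}). Hence \cite[Theorem~1.2]{HLO} is a special case, and it holds without (SA1). The theorem also covers degenerate weights, discontinuous exponents, the limiting double phase case $\frac qp=1+\frac\alpha n$, and orthotropic and crystalline operators. Its proof rests on a new estimate for autonomous equations.

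\begin{theorem}\label{thm:auto}
Let $A$ and $\phi$ be independent of $x$, and let $A$ be monotone with $\phi$-growth. There is $\beta=\beta(n,p,q,L)>0$ such that every weak solution to $\div A(Du)=0$ satisfies $\exp(|Du|^\beta)\in L^1_\loc(\Omega)$.
\end{theorem}

We also need the basic regularity theory without (A0) and (A1). It holds under a Muckenhoupt-type condition that involves no smallness of oscillation.

\begin{definition}\label{def:MA1}
We say that $\phi$ satisfies the \emph{mean A1 condition} (MA1) with threshold $\epsilon>0$ if
\[
\int_Q\phi\Big(x,\fint_Qf\,dy\Big)\,dx\le L\int_Q\phi(x,f)\,dx
\]
for all $Q\Subset\Omega$ and $f\in L^1(Q)$ with $f\ge1$ and $\int_Q\phi(x,f)\,dx\le\epsilon$.
\end{definition}

\begin{theorem}\label{thm:holder}
Let $A$ have $\phi$-growth, let $\phi$ satisfy {\rm(MA1)} with threshold $\epsilon$, and let $u$ be a weak solution to $\div A(x,Du)=0$. There exist $\alpha\in(0,1)$, $s_0>1$ and $c\ge 1$, depending only on $n,p,q$ and $L$, such that $u\in C^{0,\alpha}_\loc(\Omega)$ and $\phi(\cdot,|Du|)\in L^{s_0}_\loc(\Omega)$. If $Q_{2r}\Subset\Omega$ and $c\int_{Q_{2r}}\phi(x,|Du|+1)\,dx\le\epsilon$, then
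\begin{gather}
\int_{Q_{2r}}\phi\Big(x,\frac1r\osc_{Q_r}u\Big)\,dx\le c\int_{Q_{2r}}\phi(x,|Du|+1)\,dx,\label{eq:sup}\\
\osc_{Q_\rho}u\le c\Big(\frac\rho r\Big)^\alpha\Big(\osc_{Q_r}u+r\Big)\qquad\text{for }0<\rho\le r.\label{eq:holder}
\end{gather}
\end{theorem}

In particular, $p(x)$-harmonic functions are H\"older continuous for every Muckenhoupt exponent bounded away from $1$ and $\infty$ (Example~\ref{eg:muck}).

\begin{remark}
Theorems~\ref{thm:CZ} and \ref{thm:auto} are scalar results. For systems they fail even under uniform ellipticity \cite{SY}. Moreover, the second main theorem of \cite{HLO}, $C^1$-regularity under a Dini condition, has no counterpart without ellipticity: in Example~\ref{eg:unbounded} the defect decays at a H\"older rate and the gradient is unbounded. The number $\delta$ in Theorem~\ref{thm:CZ} comes from a compactness argument and is not explicit.
\end{remark}

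We describe the proofs. Write $\sigma=A(Du)$ in the autonomous case. Monotonicity says only that $\B(x,y)=(\sigma(x)-\sigma(y))\cdot(Du(x)-Du(y))$ is non-negative. By the growth conditions, however, $\B(x,y)$ is comparable to the energy density at $x$ if $|Du(x)|$ is much larger than $|Du(y)|$. Truncated differences bound $\B$ from above on the pairs $(x,y)$ where the difference quotient of $u$ exceeds $2k$. The new observation is that each point $x$ with $|Du(x)|\gg k$ belongs to many such pairs in which $|Du(y)|$ is at most of order $k$ on average. These points $y$ are found by cutting the graph of $u$ with a cone. Truncated differences are familiar from the bounded slope theory \cite{HS}, and two-point functions from the Ishii--Lions method \cite{IL}.

For Theorem~\ref{thm:holder} we show that (MA1) improves itself. As in the theory of $A_p$ weights \cite{CF} and its Musielak--Orlicz version \cite{Die}, this comes from a reverse H\"older inequality for a dual weight. De Giorgi's method then applies. For Theorem~\ref{thm:CZ} we do not solve a frozen problem, since its gradient need not be close to $Du$. Instead we blow up and use a div--curl argument for Young measures, in the spirit of \cite{DHM}, which controls only the large values of the gradient. The proof ends with the exit-time covering of Acerbi--Mingione \cite{AM07}, a variant of the method of Caffarelli--Peral \cite{CP}.

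\section{Preliminaries and notation}

We write $Q_r(x)$ and $B_r(x)$ for the cube and the ball centered at $x$, and $mQ$ for the concentric dilate of $Q$. Further, $(f)_Q:=\fint_Qf\,dx$, $w(E):=\int_Ew\,dx$ and $\phi_Q(t):=\fint_Q\phi(x,t)\,dx$. Unless stated otherwise, constants depend only on $n,p,q$ and $L$.

By \eqref{eq:pq}, the functions $t\mapsto\phi(x,t)$ and $t\mapsto\phi(x,t)/t$ are increasing bijections of $(0,\infty)$, and the same is true for $\phi_Q$. Hence $t\phi(x,a)/a\le\phi(x,a)+\phi(x,t)$, and so
\begin{equation}\label{eq:young}
t\,|A(x,\xi)|\le L\big(\phi(x,|\xi|+1)+\phi(x,t)\big)\qquad\text{for all }t\ge0 .
\end{equation}
Replacing $t$ by a large or a small multiple of $t$ puts a small constant in front of either term. If $\psi$ satisfies \eqref{eq:pq} and does not depend on $x$, then it is comparable to the convex function $\int_0^t\psi(a)\frac{da}a$. Thus $\psi$ satisfies Jensen's inequality up to a constant, and (MA1) with every threshold.

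\begin{lemma}\label{lem:gehring}
Let $0\le w\in L^1(Q)$ and $\gamma>0$. Suppose that $|P\cap\{w<\gamma(w)_P\}|\le\frac12|P|$ for every cube $P\subset Q$. Then there are $\kappa>1$ and $c$, depending on $n$ and $\gamma$, such that
\[
\Big(\fint_Qw^\kappa\,dx\Big)^{1/\kappa}\le c\Big(\fint_Qw^{1/2}\,dx\Big)^2\le c\,(w)_Q .
\]
\end{lemma}

\begin{proof}
The hypothesis gives $(w)_P\le4\gamma^{-1}(\fint_Pw^{1/2}\,dx)^2$. Apply Gehring's lemma \cite[Lemma~3]{Geh} to $w^{1/2}$.
\end{proof}

We use the following facts on Young measures \cite[Section~3]{Mul}. A bounded sequence $(Z_j)$ in $L^1(Q;\R^N)$ has a subsequence that generates a family $(\nu_x)_{x\in Q}$ of probability measures. Let $f$ be continuous and $\bar f(x):=\int f\,d\nu_x$. If $(f(Z_j))$ is equi-integrable, then $f(Z_j)\rightharpoonup\bar f$ in $L^1$. If only the negative parts are equi-integrable, then $\int\eta\bar f\,dx\le\liminf\int\eta f(Z_j)\,dx$ for bounded $\eta\ge0$. Testing with products shows that $(Z_j(x),Z_j(y))$ generates $\nu_x\otimes\nu_y$ on $Q\times Q$.

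\section{Mean oscillation conditions}\label{sect:mean}

We first show that a small mean defect implies (MA1). The argument is of John--Nirenberg type.

\begin{proposition}\label{prop:VMD}
Let $A$ have $\phi$-growth. There are $t_1,C_0\ge1$ such that
\begin{equation}\label{eq:compare}
\phi(x,t)\le C_0\big(\phi(y,t)+\D_t(x,y)\big)\qquad\text{for }x,y\in\Omega,\ t\ge t_1 .
\end{equation}
For every $s>1$ there is $\delta_0=\delta_0(n,p,q,L,s)\in(0,1)$ such that $\vartheta(\epsilon)\le\delta_0$ has the following consequences: $\phi(\cdot,1)^{\pm1}\in L^s_\loc(\Omega)$, and {\rm(MA1)} holds with threshold $t_1^{-q}\epsilon$ and a constant depending only on $n,p,q,L$.
\end{proposition}

\begin{proof}
Let $t\ge t_1:=2(2L^2)^{1/p}$ and $|\xi|=\frac t2$. By \eqref{eq:growth}, $\frac t2|A(x,\xi)|\ge\frac1{2L}\phi(x,\frac t2)$. For $\zeta:=tA(x,\xi)/|A(x,\xi)|$ we obtain
\[
(A(x,\xi)-A(y,\zeta))\cdot(\xi-\zeta)\le-\tfrac t2|A(x,\xi)|+2t|A(y,\zeta)|\le-\tfrac1{2L}\phi(x,\tfrac t2)+L\phi(y,2t),
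\]
which gives \eqref{eq:compare}.

Let $t\ge t_1$, $w:=\phi(\cdot,t)$, $w(Q)\le\epsilon$ and $b:=2C_0$. For a cube $P\subset Q$, averaging \eqref{eq:compare} in one variable gives
\[
(w)_P\le C_0w(y)+C_0\fint_P\D_t(x,y)\,dx,\qquad w(x)\le C_0(w)_P+C_0\fint_P\D_t(x,y)\,dy .
\]
Call a cube $P'\subset P$ exceptional for $P$ if $(w)_{P'}/(w)_P\notin[b^{-1},b]$. Integrating the two inequalities over disjoint exceptional cubes, we see that their total measure is at most $b\delta_0|P|+\delta_0|P|\le2b\delta_0|P|$. Put $m:=\max\{s,\frac1{p-1}\}$ and choose $\delta_0$ with $2b\delta_0\,b^{2m}\le2^{-n-1}$. Then no dyadic child of a cube is exceptional for that cube. Hence the maximal exceptional dyadic subcubes $P'$ of $P$ satisfy $(w)_{P'}/(w)_P\in[b^{-2},b^2]$. Outside them, $w/(w)_P\in[b^{-1},b]$ almost everywhere. Iterating from $P=Q$, we find
\[
\big|\big\{x\in Q:w(x)/(w)_Q\notin[b^{-2k},b^{2k}]\big\}\big|\le(2b\delta_0)^k|Q|,\qquad k\ge0 .
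\]
Therefore $w^{\pm1}\in L^s(Q)$ and $\fint_Q((w)_Q/w)^{1/(p-1)}\,dx\le2b^{2/(p-1)}$. Taking $t=t_1$ and small cubes proves the claim on $\phi(\cdot,1)$.

Now let $f\ge1$ and $\int_Q\phi(x,f)\,dx\le t_1^{-q}\epsilon$. Define $t_0\ge1$ by $\phi_Q(t_0)=\fint_Q\phi(x,f)\,dx$, and use the above with $t:=t_1t_0$. By \eqref{eq:pq}, $f\le t+t(\phi(x,f)/w)^{1/p}$. H\"older's inequality gives $(f)_Q\le ct_0$, so $\phi_Q((f)_Q)\le c\,\phi_Q(t_0)$.
\end{proof}

For the rest of this section we assume (MA1), and all cubes are compactly contained in $\Omega$. Multiplying $\phi$ and $A$ by the same constant does not affect \eqref{eq:growth}, so we take the threshold to be $1$. Put $\Lambda_0:=(2L)^{1/p}$.

\begin{lemma}\label{lem:weight}
Let $t\ge1$, $w:=\phi(\cdot,t)$ and $w(Q)\le\frac12$. Then $(|E|/|Q|)^q\le c\,w(E)/w(Q)$ for every measurable $E\subset Q$, and $w$ satisfies the conclusion of Lemma~\ref{lem:gehring}.
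\end{lemma}

\begin{proof}
Let $\mu:=|E|/|Q|>0$ and $f:=t+\Lambda_0t\mu^{-1}\chi_E$. Then
\[
2w(Q)\le\int_Q\phi(x,f)\,dx\le w(Q)+(2\Lambda_0/\mu)^qw(E).
\]
Indeed, the first inequality is clear if the integral exceeds $1$, and otherwise it follows from (MA1) and $(f)_Q\ge\Lambda_0t$. This proves the first claim. In a subcube $P$ it gives $|P\cap\{w<\gamma(w)_P\}|\le(c\gamma)^{1/q}|P|$, so Lemma~\ref{lem:gehring} applies.
\end{proof}

The next lemma is the self-improvement of (MA1).

\begin{lemma}\label{lem:jensen}
There are $\kappa\in(1,2)$ with $n(\kappa-\frac1\kappa)<1$, $t_*\ge1$ and $\epsilon_*\in(0,\frac14)$ such that
\[
\Big(\fint_Q\phi(x,(f)_Q)^\kappa\,dx\Big)^{1/\kappa}\le c\Big(\fint_Q\phi(x,f)^{1/\kappa}\,dx\Big)^\kappa
\]
whenever $f\ge0$, $\int_Q\phi(x,f+1)\,dx\le\epsilon_*$ and $(f)_Q\ge t_*$.
\end{lemma}

\begin{proof}
Let first $t\ge1$ be any number with $\int_Q\phi(x,t)\,dx\le2\epsilon_*$. Put $\tau:=\phi_Q(t)/t$, define $g(x)>0$ by $\phi(x,g)=\tau g$, and set $G:=\max\{g,t\}$ and $G_N:=\min\{G,N\}$ for $N\ge t$. Then $\phi(x,G_N)\le\tau G_N+\phi(x,t)$.

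Suppose that $\int_Q\phi(x,G_N)\,dx\le1$. For a cube $P\subset Q$ and $m:=(G_N)_P$, (MA1) gives $\phi_P(m)\le L\tau m+L\phi_P(t)$. Hence
\begin{equation}\label{eq:alternative}
m\le\Lambda_0t\qquad\text{or}\qquad\phi_P(m)\le2L\tau m .
\end{equation}
For $P=Q$ both alternatives imply $m\le ct$, because $\phi_Q(m)\ge(m/t)^{p-1}\tau m$. It follows that $\int_Q\phi(x,G_N)\,dx\le c\epsilon_*\le\frac12$ if $\epsilon_*$ is small. The integral is continuous in $N$ and at most $\frac12$ for $N=t$, so it is at most $\frac12$ for all $N$. By monotone convergence, $(G)_Q\le ct$ and $\int_Q\phi(x,G)\,dx\le\frac12$. Thus \eqref{eq:alternative} also holds with $m=(G)_P$.

In the first case of \eqref{eq:alternative}, $G\ge m/\Lambda_0$ in $P$. In the second case we use that $\phi(x,m)\ge\gamma^{1-p}\tau m$ where $G<\gamma m$, for $\gamma\in(0,1)$. This gives $|P\cap\{G<\gamma m\}|\le2L\gamma^{p-1}|P|$. By Lemma~\ref{lem:gehring}, there is $\kappa_1=\kappa_1(n,p,q,L)>1$ with $(\fint_QG^{\kappa_1}\,dx)^{1/\kappa_1}\le ct$.

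Fix $\kappa\in(1,2)$, not larger than the exponent from Lemma~\ref{lem:weight}, with $n(\kappa-\frac1\kappa)<1$ and $\frac1{p'\kappa_1}+\frac\kappa p\le1$. Put $X:=(\fint_Q\phi(x,f)^{1/\kappa}\,dx)^\kappa$ and choose $t$ by $\phi_Q(t)=\phi_Q(1)+X$. This $t$ is admissible above. Since $\phi(x,G)\ge\tau G$, \eqref{eq:pq} gives
\[
f\le G+G^{1/p'}\big(\phi(x,f)/\tau\big)^{1/p}.
\]
By H\"older's inequality, $(f)_Q\le ct+ct^{1/p'}(X/\tau)^{1/p}\le c_1t$. If $(f)_Q\ge t_*:=2c_1$, then $t\ge2$, so $\phi_Q(1)\le\frac12\phi_Q(t)$ and $\phi_Q(t)\le2X$. The claim now follows from Lemma~\ref{lem:weight}.
\end{proof}

\begin{lemma}\label{lem:SP}
Let $Q=Q_r$, $v\in W^{1,1}(Q)$ and $\int_Q\phi(x,|Dv|+1)\,dx\le\epsilon_*$. Then
\begin{equation}\label{eq:SP}
\Big(\fint_Q\phi\Big(x,\frac{|v-(v)_Q|}r+1\Big)^\kappa dx\Big)^{1/\kappa}\le c\Big(\fint_Q\phi(x,|Dv|+1)^{1/\kappa}\,dx\Big)^\kappa .
\end{equation}
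If $v$ vanishes outside a set $S\subset Q$ with $|S|\le\frac12|Q|$, then
\begin{equation}\label{eq:FK}
\int_Q\phi\Big(x,\frac{|v|}r\Big)\,dx\le c\Big(\frac{|S|}{|Q|}\Big)^{1/n}\int_S\phi(x,|Dv|+1)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $(v)_Q=0$ or that $v$ vanishes on half of $Q$. Let $f_k$ equal $(|Dv|)_P$ on each dyadic subcube $P$ of side $2^{-k}r$. The $L^1$-Poincar\'e inequality and a telescoping sum give
\[
\frac{|v|}r\le c\sum_{k\ge0}2^{-k}f_k\le c_2\sup_{k\ge0}2^{-k/p}f_k\qquad\text{a.e.\ in }Q.
\]
On $E:=\{|v|>c_2t_*r\}$ only the indices with $f_k\ge t_*$ matter in the supremum. Hence $\phi(x,|v|/r)\chi_E\le c\sum_k2^{-k}\phi(x,f_k)\chi_{\{f_k\ge t_*\}}$. With $W:=\phi(\cdot,|Dv|)$, Lemma~\ref{lem:jensen} yields
\[
\fint_Q\phi(x,f_k)^\kappa\chi_{\{f_k\ge t_*\}}\,dx\le c\,2^{-kn}\sum_P\Big(\fint_PW^{1/\kappa}dx\Big)^{\kappa^2}\le c\,2^{kn(\kappa^2-1)}\Big(\fint_QW^{1/\kappa}dx\Big)^{\kappa^2}.
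\]
Since $n(\kappa-\frac1\kappa)<1$, Minkowski's inequality gives
\begin{equation}\label{eq:SP0}
\Big(\fint_Q\phi(x,|v|/r)^\kappa\chi_E\,dx\Big)^{1/\kappa}\le c\Big(\fint_QW^{1/\kappa}\,dx\Big)^\kappa .
\end{equation}
Together with Lemma~\ref{lem:weight} for $t=1$, this proves \eqref{eq:SP}.

For \eqref{eq:FK} we may assume $|S|>0$. Let $k$ be the largest integer with $2^{kn}|S|\le\frac12|Q|$. Then $v$ vanishes on half of each dyadic cube $P$ of side $2^{-k}r$. Since $Dv=0$ a.e.\ outside $S$, \eqref{eq:SP0} in $P$ gives $\int_P\phi(x,2^k|v|/r)\,dx\le c\int_{P\cap S}\phi(x,|Dv|+1)\,dx$. Sum over $P$ and use $2^{-k}\le c(|S|/|Q|)^{1/n}$.
\end{proof}

Finally, all functions of finite energy can be used as test functions.

\begin{lemma}\label{lem:test}
Let $\div\sigma=0$ in $\Omega$, where $t|\sigma|\le h+c\,\phi(\cdot,t)$ for all $t\ge0$ and some $h\in L^1_\loc(\Omega)$. Then $\int\sigma\cdot Dv\,dx=0$ for every compactly supported $v\in W^{1,1}(\Omega)$ with $\phi(\cdot,|Dv|)\in L^1(\Omega)$.
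\end{lemma}

\begin{proof}
Let $v_\rho$ be the mollification of $v$ at scale $\rho$. On each cube $P$ of a grid of mesh $\rho$ we have $|Dv_\rho|\le c\,(|Dv|+1)_{3P}$. For small $\rho$, (MA1) applies in all cubes $3P$ that meet the support of $v$, so $\int\phi(x,|Dv_\rho|)\,dx$ stays bounded. For $\gamma\in(0,1)$,
\[
|\sigma||Dv_\rho|\le\gamma^{-1}h+c\gamma^{p-1}\phi(x,|Dv_\rho|).
\]
Thus $\sigma\cdot Dv_\rho$ is equi-integrable, and we may let $\rho\to0$ in $\int\sigma\cdot Dv_\rho\,dx=0$.
\end{proof}

By \eqref{eq:SP}, a weak solution satisfies $\phi(\cdot,|u|)\in L^1_\loc(\Omega)$. So the lemma applies to products of $u$, or of its truncations, with cut-off functions.

\section{Examples}\label{sect:examples}

If $A(x,\cdot)$ is monotone for every $x$, then
\begin{equation}\label{eq:defectbound}
\D_t(x,y)\le2t\sup_{|\xi|\le t}|A(x,\xi)-A(y,\xi)| .
\end{equation}
We combine this with a consequence of the John--Nirenberg inequality: if $\|b\|_{\BMO(Q)}$ is smaller than a dimensional constant, then
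\begin{equation}\label{eq:JN}
\fint_Q\fint_Q|e^{b(x)}-e^{b(y)}|\,dx\,dy\le c\,\|b\|_{\BMO(Q)}\,(e^b)_Q .
\end{equation}

\begin{example}[Quasi-isotropic fields]\label{eg:HLO}
In the setting of \cite{HLO}, $A(x,\cdot)$ is monotone and has a growth function $\phi$ with $\phi(x,1)\approx1$ and $c_*^{-1}\phi(x,|\xi|)\le A(x,\xi)\cdot\xi\le|\xi||A(x,\xi)|\le c_*\phi(x,|\xi|)$; see \cite[Section~5.1]{HLO}. For a ball $B$ with $2B\subset\Omega$, (VMA1) provides a function $\theta_B$ such that
\[
\sup_{|\xi|\le t'}|A(x,\xi)-A(y,\xi)|\le c\big(\theta_B(x)+\theta_B(y)\big)\frac{\phi_B(t')}{t'}
\]
for $x,y\in B$ and all $t'\ge1$ with $c_*\phi_B(t')\le|B|^{-1}$. Moreover, $(\theta_B)_B\to0$ uniformly as the radius tends to zero.

Let $Q\subset\Omega'\Subset\Omega$, $t\ge1$ and $\int_Q\phi(x,t)\,dx\le\epsilon$ with $\epsilon$ small. Let $B$ be the circumscribed ball, so that $|B|\le c\epsilon$, and let $t'$ be the largest admissible number in $[1,t]$. Take $|\xi|=t'$ and average over $x\in B$ and $y\in Q$. This gives $\phi_B(t')\le c\phi_Q(t')\le c\epsilon|B|^{-1}$, and therefore $t'=t$. By \eqref{eq:defectbound}, (VMD) holds in $\Omega'$. Neither (SA1) nor ellipticity was used.
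\end{example}

\begin{example}[Monotone fields with coefficients]
Let $A_0(\xi)$ be any monotone field with $\psi$-growth, and let $b\in\mathrm{VMO}$. By \eqref{eq:defectbound} and \eqref{eq:JN}, $A(x,\xi)=e^{b(x)}A_0(\xi)$ satisfies (VMD) with $\phi=e^b\psi$. The weight need not be bounded above or below. For instance, $A_0$ may be a Borel selection of the subdifferential of $\|\xi\|^p$ for an arbitrary norm. In the same way, $A(x,\xi)=(a_i(x)|\xi_i|^{p-2}\xi_i)_{i=1}^n$ satisfies (VMD) if the $a_i\in\mathrm{VMO}$ lie between two positive constants.
\end{example}

\begin{example}[Variable exponent]
Let $A(x,\xi)=|\xi|^{p(x)-2}\xi$ and $\phi(x,t)=t^{p(x)}$, where $1<\inf p\le\sup p<\infty$. Assume that $p$ is $\log$-VMO, that is, $\|p\|_{\BMO(Q)}\log\frac1{|Q|}\to0$ uniformly as $|Q|\to0$. For $t\ge1$, \eqref{eq:defectbound} gives
\[
\D_t(x,y)\le2\,|t^{p(x)}-t^{p(y)}|+ct\,|p(x)-p(y)| .
\]
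In Definition~\ref{def:defect} we have $t\le\epsilon/|Q|$, so \eqref{eq:JN} with $b=p\log t$ yields (VMD). An example near the origin is the discontinuous exponent $p(x)=3+\sin(\log\log\log\frac1{|x|})$. By the Poincar\'e inequality, its mean oscillation on cubes of side $r$ is at most $c\,(\log\frac1r\,\log\log\frac1r)^{-1}$.
\end{example}

\begin{example}[Double phase]
Let $A(x,\xi)=|\xi|^{p-2}\xi+a(x)|\xi|^{q-2}\xi$ and $\phi(x,t)=t^p+a(x)t^q$. Suppose that $a=a_0e^b$, where $0\le a_0\in C^{0,\alpha}$, $\frac qp\le1+\frac\alpha n$, and $b\in\mathrm{VMO}$ is bounded above. For small $Q=Q_r$, \eqref{eq:JN} gives
\[
\fint_Q\fint_Q\D_t\,dx\,dy\le c\,r^\alpha t^q+c\,\|b\|_{\BMO(Q)}(a)_Qt^q .
\]
In Definition~\ref{def:defect} we have $r^\alpha t^{q-p}\le(r^nt^p)^{\alpha/n}\le\epsilon^{\alpha/n}$, so (VMD) holds.
\end{example}

\begin{example}[Muckenhoupt conditions]\label{eg:muck}
The conditions (A0) and (A1) imply (MA1) by \cite[Section~4.3]{HH}, and $w(x)t^p$ satisfies (MA1) if $w\in A_p$. The generalized Muckenhoupt condition $\|\chi_Q\|_\phi\|\chi_Q\|_{\phi^*}\le c|Q|$ (cf.\ \cite{ABD,ADKO}) gives, by H\"older's inequality,
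\begin{equation}\label{eq:muck}
\int_Q\phi(x,f)\,dx\le1\quad\Longrightarrow\quad\int_Q\phi(x,(f)_Q)\,dx\le c .
\end{equation}
We check that this implies (MA1) with threshold $1$ in the two model cases. Let $f\ge1$ and $\int_Q\phi(x,f)\,dx\le1$.

In the double phase case choose $\Lambda\ge1$ with $\int_Q\phi(x,\Lambda f)\,dx=1$. Then \eqref{eq:muck} gives $\int_Qa\,(f)_Q^q\,dx\le c\Lambda^{-q}\le c\int_Q\phi(x,f)\,dx$. The term $t^p$ is handled by Jensen's inequality.

For $\phi(x,t)=t^{p(x)}$ write $\lambda:=\fint_Qf^{p(x)}dx=|Q|^{-\theta}$ with $\theta\in[0,1]$, and define $T$ by $\int_QT^{p(x)}dx=1$. With $h:=f^{p(x)}/\lambda$ we have $f=f_0^{1-\theta}f_1^\theta$, where $f_0:=h^{1/p(x)}$ and $f_1:=(h/|Q|)^{1/p(x)}$. Now $(f_0)_Q\le2$, and $(f_1)_Q\le cT$ by \eqref{eq:muck}. Hence $(f)_Q\le cT^\theta$, and $\fint_QT^{\theta p(x)}dx\le\lambda$ by Jensen's inequality.
\end{example}

\begin{example}[An unbounded gradient]\label{eg:unbounded}
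Let $n=2$ and $\Omega=B_{e^{-3}}(0)$. Let $g$ be the piecewise affine interpolation of $t^2/2$ at the integers, and $G(\xi):=g(\xi_1)+g(\xi_2)$. The graph of $\partial g$ is the staircase formed by the segments $[k-1,k]\times\{k-\frac12\}$ and $\{k\}\times[k-\frac12,k+\frac12]$. With $\tau:=\log\frac1{|x|}$ and $\chi(\tau):=(1+e^{-\tau/4})^{-1}$, put
\begin{gather*}
P(\tau):=\sum_{k\ge1}\chi(\tau-4^k),\qquad S(\tau):=\tfrac12+\sum_{k\ge1}\chi(\tau-2\cdot4^k),\\
u:=(x_1+x_2)P,\qquad\sigma:=(\partial_2,-\partial_1)\big[(x_2-x_1)S\big].
\end{gather*}
Then $\div\sigma=0$, $|\partial_iu-P|\le2P'$ and $|\sigma_i-S|\le2S'$. In particular, $u\in W^{1,2}(\Omega)$ and $|Du(x)|\to\infty$ as $x\to0$.

Let $\frac34 2^j\le\tau\le\frac32 2^j$ with $j\ge2$. All centers of summands other than $2^j$ are at distance at least $\tau/3$ from $\tau$. Replacing those summands by $0$ or $1$ changes $P,S,P',S'$ by at most $c|x|^{1/12}$. Since $2\chi'\le\min\{\chi,1-\chi\}$, the point $(\partial_iu,\sigma_i)$ is within $c|x|^{1/12}$ of a horizontal segment of the staircase if $j$ is even, and of a vertical one if $j$ is odd.

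The resolvent $J:=(I+\partial G)^{-1}$ is $1$-Lipschitz. So $b:=J(Du+\sigma)-Du$ satisfies $|b|\le c|x|^{1/12}$ and $|Db|\le c/|x|$, whence $b\in C^{0,1/13}(\Omega)$. By construction, $\sigma\in\partial G(Du+b)+b$. Choose a Borel selection $A(x,\xi)\in\partial G(\xi+b(x))+b(x)$ with $A(x,Du)=\sigma$. Then $\div A(x,Du)=0$ and $|A(x,\xi)-\xi|\le c$. The field $A(x,\cdot)$ is monotone, and $\D_t(x,y)\le ct\,|x-y|^{1/13}$ for $t\ge1$.
\end{example}

\section{Continuity of the solution}\label{sect:holder}

In this section we prove Theorem~\ref{thm:holder}, with the threshold normalized to $1$. The proof uses only that $\sigma:=A(\cdot,Du)$ is divergence free and satisfies \eqref{eq:growth} with $\xi=Du$. These properties are shared by the pair $(-u,-\sigma)$.

Let $Q_\rho\subset Q_{\rho'}\Subset\Omega$ be concentric, and let $\eta$ be a cut-off function between them. We test with $\eta^q(u-k)_+$ and use \eqref{eq:young} with $t$ a large multiple of $|D\eta|(u-k)_+/\eta$. This gives the Caccioppoli inequality
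\begin{equation}\label{eq:cacc}
\int_{Q_\rho\cap\{u>k\}}\phi(x,|Du|+1)\,dx\le c\int_{Q_{\rho'}\cap\{u>k\}}\phi\Big(x,\frac{u-k}{\rho'-\rho}+1\Big)\,dx .
\end{equation}

\begin{lemma}\label{lem:DG}
There is $\epsilon_1\in(0,1)$ with the following property. Let $Q=Q_{2r}\Subset\Omega$, $t\ge1$, $w:=\phi(\cdot,t)$ and $w(Q)\le\frac12\epsilon_*$. If $\int_Q\phi(x,(u-k)_+/r)\,dx\le\epsilon_1w(Q)$, then $u\le k+rt$ a.e.\ in $Q_r$.
\end{lemma}

\begin{proof}
Set $Q^i:=Q_{(1+2^{-i})r}$, $k_i:=k+(1-2^{-i})rt$, $S_i:=Q^i\cap\{u>k_{i+1}\}$ and
\[
Y_i:=\frac1{w(Q)}\int_{Q^i}\phi\Big(x,\frac{(u-k_i)_+}r\Big)\,dx .
\]
On $S_i$ we have $1\le t\le2^{i+1}(u-k_i)/r$. So Lemma~\ref{lem:weight} and \eqref{eq:cacc} give
\[
\Big(\frac{|S_i|}{|Q|}\Big)^q\le c\,\frac{w(S_i)}{w(Q)}\le c\,2^{iq}Y_i,\qquad
\int_{Q^{i+1}\cap S_i}\phi(x,|Du|+1)\,dx\le c\,2^{iq}Y_i\,w(Q).
\]
If $2^{iq}Y_i\le\epsilon_1$ and $\epsilon_1$ is small, then \eqref{eq:FK} applies to $(u-k_{i+1})_+$ in $Q^{i+1}$ and yields
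\[
Y_{i+1}\le c\,(2^{iq}Y_i)^{1+\frac1{nq}} .
\]
For small $\epsilon_1$ it follows by induction that $Y_i\le2^{-iq(nq+1)}\epsilon_1$. Hence $Y_i\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $Q_{2r}$ be as in the theorem; every point of $\Omega$ is the center of such a cube. If $2P\subset Q_{2r}$, then \eqref{eq:cacc} for $\pm u$ and \eqref{eq:SP} give
\[
\fint_P\phi(x,|Du|+1)\,dx\le c\Big(\fint_{2P}\phi(x,|Du|+1)^{1/\kappa}\,dx\Big)^\kappa .
\]
Higher integrability follows from Gehring's lemma with enlarged cubes \cite[Chapter~6]{Giu}.

Next define $t\ge1$ by
\[
\int_{Q_{2r}}\phi(x,t)\,dx=\frac1{\epsilon_1}\int_{Q_{2r}}\phi\Big(x,\frac{|u-(u)_{Q_{2r}}|}r+1\Big)\,dx .
\]
By \eqref{eq:SP} this is at most $c\int_{Q_{2r}}\phi(x,|Du|+1)\,dx\le\frac12\epsilon_*$. Lemma~\ref{lem:DG} for $\pm u$ gives $\osc_{Q_r}u\le2rt$, which proves \eqref{eq:sup}.

For \eqref{eq:holder}, let $\rho\le\frac r4$, $Q:=Q_{2\rho}$ and $\omega:=\osc_{Q_{4\rho}}u$. By \eqref{eq:sup} in $Q_{8\rho}$ and the smallness assumption, $\int_{Q_{4\rho}}\phi(x,\omega/\rho)\,dx\le\frac12\epsilon_*$. Put
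\[
k_j:=\sup_{Q_{4\rho}}u-2^{-j}\omega,\qquad t_j:=2^{-j}\omega/\rho .
\]
Replacing $u$ by $-u$ if necessary, we assume $u\le k_1$ on half of $Q$. Let $N$ be a large integer, and suppose that $t_{N+2}\ge N$.

For some $j\in\{1,\dots,N\}$ the set $E:=Q\cap\{k_j<u<k_{j+1}\}$ has measure at most $|Q|/N$. Let $f:=|Du|\chi_E$. By H\"older's inequality, \eqref{eq:cacc} and Lemma~\ref{lem:weight},
\[
\Big(\fint_Q\phi(x,f)^{1/\kappa}\,dx\Big)^\kappa\le N^{1-\kappa}\fint_Q\phi(x,f)\,dx\le cN^{1-\kappa}\phi_Q(t_j).
\]
Lemma~\ref{lem:jensen} gives $(f)_Q\le t_*+cN^{-\gamma}t_j\le cN^{-\gamma}t_j$, where $\gamma:=\frac{\kappa-1}q$. Let $S:=Q\cap\{u\ge k_{j+1}\}$. The $L^1$-Poincar\'e inequality for $\min\{(u-k_j)_+,k_{j+1}-k_j\}$ now shows that $|S|\le cN^{-\gamma}|Q|$. By the reverse H\"older inequality of Lemma~\ref{lem:weight},
\[
\int_Q\phi\Big(x,\frac{(u-k_{j+1})_+}\rho\Big)\,dx\le2^q\int_S\phi(x,t_{j+2})\,dx\le cN^{-\gamma(1-\frac1\kappa)}\int_Q\phi(x,t_{j+2})\,dx .
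\]
Fix $N$ so large that Lemma~\ref{lem:DG} applies. Then $u\le k_{j+2}$ in $Q_\rho$. Taking into account also the case $t_{N+2}<N$, we have shown that
\[
\osc_{Q_\rho}u\le(1-2^{-N-2})\osc_{Q_{4\rho}}u+N2^{N+2}\rho .
\]
Iteration gives \eqref{eq:holder}, and with it the H\"older continuity of $u$.
\end{proof}

\section{Comparison estimates}\label{sect:comparison}

\subsection{Monotone pairs}
The limit objects of our blow-up argument are pairs $(v,\sigma)$ of a function and a flux. The following estimate for such pairs is the central step of the paper.

\begin{proposition}\label{prop:pair}
Let $\psi=\psi(t)$ satisfy \eqref{eq:pq} and $\psi(1)=1$. Let $v\in W^{1,1}(Q_4)$ with $\int_{Q_4}\psi(|Dv|)\,dx\le M_0$, and let $\sigma$ be a divergence free field in $Q_4$ with
\[
\sigma\cdot Dv\ge L^{-1}\psi(|Dv|)-L,\qquad|\sigma|\le L\,\frac{\psi(|Dv|+1)}{|Dv|+1}.
\]
Suppose that
\[
\B(x,y):=(\sigma(x)-\sigma(y))\cdot(Dv(x)-Dv(y))\ge0\qquad\text{for a.e. }(x,y)\in Q_4\times Q_4 .
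\]
Then $\int_{Q_1}\exp(|Dv|^\beta)\,dx\le C$, where $\beta=\beta(n,p,q,L)>0$ and $C=C(n,p,q,L,M_0)$.
\end{proposition}

\begin{proof}
The function $\psi$ satisfies (MA1) with every threshold, so Sections~\ref{sect:mean} and \ref{sect:holder} apply to $(v,\sigma)$ without smallness conditions. Thus $v$ is continuous and satisfies \eqref{eq:holder}. By \eqref{eq:sup} and a covering, $\osc_{Q_3}v\le M$ for some $M=M(n,p,q,L,M_0)\ge1$. The constants $c$, $c_0$ and $\Lambda$ below do not depend on $M_0$. Write
\[
I(k,\rho):=\int_{Q_\rho\cap\{|Dv|>k\}}\psi(|Dv|)\,dx .
\]
Let $1\le\rho<\rho'\le2$, $\ell:=\frac14(\rho'-\rho)$ and $k\ge M/\ell$. We claim that, for a suitable $\Lambda\ge4$,
\begin{equation}\label{eq:tail}
I(\Lambda k,\rho)\le\frac c\ell\,\min\Big\{\frac Mk,\ I(k,\rho')^{1/n}\Big\}\,I(k,\rho').
\end{equation}

\emph{Step 1: an upper bound for $\B$.} Let $\eta\in C^\infty_c(Q_{\rho+2\ell})$ with $\eta\ge0$, $\eta=1$ on $Q_\rho$ and $|D\eta|\le c/\ell$. For $0<|h|<\ell$ put $\Delta_hv(x):=v(x+h)-v(x)$ and
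\[
S_h:=\{x\in Q_{\rho+2\ell}:|\Delta_hv(x)|>2k|h|\},\qquad G_h(x):=\int_0^1\big(|Dv(x+th)|-k\big)_+\,dt .
\]
For a.e.\ $x$ we have
\begin{equation}\label{eq:Gh}
|\Delta_hv(x)|\le|h|\,\big(k+G_h(x)\big).
\end{equation}
Testing $\div\Delta_h\sigma=0$ with $\eta\sgn(\Delta_hv)(|\Delta_hv|-2k|h|)_+$, we obtain
\[
\int_{S_h}\eta(x)\,\B(x,x+h)\,dx\le\frac{c|h|}\ell\int_{S_h}\big(|\sigma(x)|+|\sigma(x+h)|\big)\,G_h(x)\,dx .
\]
Let $V:=\psi(|Dv|)\chi_{\{|Dv|>k\}}$. On $S_h$ we have $G_h>k\ge1$ by \eqref{eq:Gh}. So by \eqref{eq:young} the last integrand is at most $c\,(V(x)+V(x+h)+\psi(G_h(x)))$. By Jensen's inequality, $\psi(G_h(x))\le c\int_0^1V(x+th)\,dt$. Hence
\begin{equation}\label{eq:upper}
\int_{S_h}\eta(x)\,\B(x,x+h)\,dx\le\frac{c|h|}\ell\,I(k,\rho').
\end{equation}

\emph{Step 2: the set $E(x)$.} Let $x\in Q_\rho$ be a point of approximate differentiability of $v$ with $|Dv(x)|>\Lambda k$. Put $m(d):=\max_{\overline{B_d(x)}}|v-v(x)|$. Then $m(d)>3kd$ for small $d>0$, and $m(d)\le M$ for $d\le\ell$. So there is a largest $d=d(x)\in(0,\ell]$ with $m(d)\ge3kd$. It satisfies
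\[
d\le\frac M{3k}\le\frac\ell3,\qquad m(d)=3kd,\qquad m(2d)<6kd .
\]
Define
\[
\Xi(y):=2kd+4k\big(|y-x|-d\big)_+,\qquad E(x):=\{y\in B_{2d}(x):|v(y)-v(x)|>\Xi(y)\}.
\]
Since $\Xi(y)\ge2k|y-x|$,
\begin{equation}\label{eq:connected}
x\in S_{y-x}\qquad\text{for every }y\in E(x).
\end{equation}

Choose $y_0\in\overline{B_d(x)}$ with $|v(y_0)-v(x)|=3kd$. We have $\osc_{B_{2d}(x)}v\le12kd$ and $k\ge1$. By \eqref{eq:holder} there is $c_0\in(0,\frac18]$ such that $v$ oscillates by less than $\frac14kd$ on each of $B_{c_0d}(x)$ and $B_{c_0d}(y_0)$. On the second ball, $|v-v(x)|>\frac{11}4kd>\Xi$. Therefore
\begin{equation}\label{eq:measure}
|E(x)|\ge c^{-1}d^n .
\end{equation}
Moreover, for $h:=y_0-x$ and $z\in B_{c_0d}(x)$ we have $|\Delta_hv(z)|\ge\frac52kd$. Thus $G_h\ge1$ a.e.\ in $B_{c_0d}(x)$ by \eqref{eq:Gh}. Integrating over this ball and using $t\le\psi(t)$ for $t\ge1$, we get $d^n\le cI(k,\rho')$. Consequently,
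\[
d(x)\le d_*:=\min\Big\{\frac M{3k},\ c\,I(k,\rho')^{1/n}\Big\}.
\]

\emph{Step 3: a lower bound for $\B$.} On $\partial B_{2d}(x)$ we have $\Xi=6kd>m(2d)$. Hence $\sgn(v-v(x))(|v-v(x)|-\Xi)_+$, restricted to $B_{2d}(x)$, has compact support in this ball. We test $\div\sigma=0$ with it and find
\[
\int_{E(x)}\sigma\cdot Dv\,dy\le4k\int_{E(x)}|\sigma|\,dy .
\]
By the growth conditions and \eqref{eq:young}, this gives $\fint_{E(x)}\psi(|Dv|)\,dy\le c\,\psi(k)$. It follows that
\[
\fint_{E(x)}|Dv|\,dy\le ck,\qquad\fint_{E(x)}|\sigma|\,dy\le c\,\frac{\psi(k)}k .
\]
With $t:=|Dv(x)|>\Lambda k$ we expand $\B$ and obtain
\begin{align*}
\fint_{E(x)}\B(x,y)\,dy&\ge\frac{\psi(t)}L-2L-ck\frac{\psi(t)}t-ct\frac{\psi(k)}k\\
&\ge\psi(t)\Big(\frac1L-\frac{2L}{\Lambda^p}-\frac c\Lambda-\frac c{\Lambda^{p-1}}\Big)\ge\frac{\psi(t)}{2L},
\end{align*}
once $\Lambda$ is fixed large enough. Since $\B\ge0$, \eqref{eq:measure} now yields, for almost every such $x$,
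\[
\psi(|Dv(x)|)\le c\int_{E(x)}\frac{\B(x,y)}{|y-x|^n}\,dy .
\]
We integrate this in $x$ and use \eqref{eq:connected}, $\B\ge0$ and \eqref{eq:upper}:
\[
I(\Lambda k,\rho)\le c\int_{|h|<2d_*}\int_{S_h}\eta(x)\,\B(x,x+h)\,dx\,\frac{dh}{|h|^n}\le\frac{c\,d_*}\ell\,I(k,\rho').
\]
This is \eqref{eq:tail}.

\emph{Step 4: iteration.} Let $k_0\ge8M$ and $I_i:=I(\Lambda^ik_0,1+2^{-i})$. By \eqref{eq:tail},
\[
I_1\le cMM_0/k_0\qquad\text{and}\qquad I_{i+1}\le c_32^iI_i^{1+1/n}
\]
with $c_3\ge1$. The numbers $J_i:=c_3^n2^{n(i+n)}I_i$ satisfy $J_{i+1}\le J_i^{1+1/n}$. Fix $k_0$ so large that $J_1\le e^{-2}$. Then
\[
|Q_1\cap\{|Dv|>\Lambda^ik_0\}|\le I_i\le\exp\big(-(1+\tfrac1n)^i\big)\qquad\text{for }i\ge1 .
\]
The proposition follows for any $\beta>0$ with $\Lambda^\beta<1+\frac1n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
For $Q_{4r}(x_0)\Subset\Omega$, apply Proposition~\ref{prop:pair} to $v(x):=u(x_0+rx)/r$, $\psi:=\phi/\phi(1)$ and $\sigma:=A(Dv)/\phi(1)$.
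\end{proof}

\subsection{Comparison of the large values}
For a weak solution $u$ to \eqref{eq:main} we abbreviate
\[
W:=\phi(\cdot,|Du|),\qquad H:=\phi(\cdot,|F|+1).
\]

\begin{lemma}\label{lem:comparison}
Let $s>1$. There is $C_1=C_1(n,p,q,L,s)$, and for every $K\ge1$ there is $\delta=\delta(n,p,q,L,s,K)\in(0,\delta_0]$, with the following property. Let $A$ have $\phi$-growth, let $\vartheta(\epsilon)\le\delta$, and let $u$ be a weak solution to \eqref{eq:main}. If $Q\Subset\Omega$ and $\lambda>0$ satisfy
\[
\lambda|Q|\le\delta\epsilon,\qquad(W)_Q\le\lambda,\qquad(H)_Q\le\delta\lambda,
\]
then
\[
\int_{\frac18Q\cap\{W>K\lambda\}}W\,dx\le C_1K^{-s}\lambda|Q| .
\]
\end{lemma}

\begin{proof}
We fix $C_1$ at the end. Suppose that the claim fails for some $K$. Then there is a sequence of counterexamples with $\delta=\delta_j\to0$. We pass to subsequences without comment.

\emph{Step 1: scaling.} In the $j$th counterexample write $Q=Q_{4r}(x_0)$, and define $t_0$ by $\phi_Q(t_0)=\lambda$. Since $\phi_Q(1)\le\delta_j\lambda$, we have $t_0\ge\delta_j^{-1/q}$. For $x\in Q_4:=Q_4(0)$ and $z:=x_0+rx$ put
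\[
\phi_j(x,t):=\frac{\phi(z,t_0t)}\lambda,\qquad u_j(x):=\frac{u(z)-(u)_Q}{rt_0},\qquad H_j(x):=\frac{H(z)}\lambda,
\]
\[
\sigma_j(x):=\frac{t_0}\lambda A(z,Du(z)),\qquad f_j(x):=\frac{t_0}\lambda A(z,F(z)).
\]
Let $W_j:=\phi_j(\cdot,|Du_j|)$ and $e_j:=\sigma_j\cdot Du_j$. Then $\div\sigma_j=\div f_j$, $(W_j)_{Q_4}\le1$, and $H_j\to0$ in $L^1$ and a.e. For all $t\ge0$,
\begin{equation}\label{eq:scaled}
\begin{gathered}
e_j\ge L^{-1}W_j-LH_j,\\
t|\sigma_j|\le c\big(W_j+H_j+\phi_j(\cdot,t)\big),\qquad t|f_j|\le c\big(H_j+\phi_j(\cdot,t)\big).
\end{gathered}
\end{equation}
The averages $(\phi_j)_{Q_4}$ satisfy \eqref{eq:pq} and equal $1$ at $t=1$. So they converge locally uniformly to a function $\psi$ with the same properties.

Fix $t>0$. For large $j$ we have $t_0t\ge t_1$ and $\int_Q\phi(z,t_0t)\,dz\le\epsilon$. Hence the rescaled defects
\[
\D^j_t(x,y):=\lambda^{-1}\D_{t_0t}(x_0+rx,x_0+ry)
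\]
tend to $0$ in $L^1(Q_4\times Q_4)$. Average \eqref{eq:compare} in either variable and take a diagonal subsequence. For a.e.\ $x$ and all rational $t>0$ we get
\begin{equation}\label{eq:limitphi}
C_0^{-1}\psi(t)\le\liminf_{j\to\infty}\phi_j(x,t)\le\limsup_{j\to\infty}\phi_j(x,t)\le C_0\psi(t).
\end{equation}
By monotonicity in $t$, this remains true for $\phi_j(x,\tau_j)$ whenever $\tau_j\to t\ge0$.

\emph{Step 2: weak limits.} By Proposition~\ref{prop:VMD}, (MA1) holds with threshold $t_1^{-q}\epsilon$, while $\int_Q\phi(z,|Du|+1)\,dz\le c\delta_j\epsilon$. So the lemmas of Section~\ref{sect:mean} apply in $Q$ for large $j$. Lemma~\ref{lem:jensen} and H\"older's inequality give
\[
\fint_{Q_4}|Du_j|\chi_E\,dx\le t_*\delta_j^{1/q}+c\,|E|^{(\kappa-1)/q}\qquad\text{for }E\subset Q_4 .
\]
Thus $(Du_j)$ is equi-integrable. By Lemma~\ref{lem:weight} and \eqref{eq:SP}, $\phi_j(\cdot,|u_j|+1)$ is bounded in $L^\kappa(Q_4)$.

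In \eqref{eq:scaled}, take $t$ to be a large multiple of $|u_j|+1$. This shows that $(|u_j|+1)|\sigma_j|$ is equi-integrable. Taking a small multiple of $|Du_j|+|u_j|+1$ shows that $(|Du_j|+|u_j|+1)|f_j|\to0$ in $L^1$. Taking $t=|Du_j|$ shows that $(e_j)$ is bounded in $L^1$. We may therefore assume that $u_j\to v$ in $L^1$ and a.e., and that
\[
Du_j\rightharpoonup Dv,\qquad\sigma_j\rightharpoonup\sigma,\qquad u_j\sigma_j\rightharpoonup v\sigma\qquad\text{in }L^1(Q_4).
\]
The last limit is identified by Egorov's theorem. In particular, $\div\sigma=0$. Testing the $j$th equation with $\eta u_j$ gives
\begin{equation}\label{eq:divcurl}
\lim_{j\to\infty}\int\eta\,e_j\,dx=-\int v\,\sigma\cdot D\eta\,dx\qquad\text{for }\eta\in C^\infty_c(Q_4).
\end{equation}

\emph{Step 3: the limit is a monotone pair.} Let $(\nu_x)$ be the Young measure generated by $(Du_j,\sigma_j)$. Its barycenter is $(Dv,\sigma)$. By \eqref{eq:scaled} and \eqref{eq:limitphi}, for a.e.\ $x$ every cluster point $(\xi,a)$ of $(Du_j(x),\sigma_j(x))$ satisfies
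\begin{equation}\label{eq:support}
\psi(|\xi|)\le c\,a\cdot\xi\qquad\text{and}\qquad t|a|\le c\,(a\cdot\xi+\psi(t))\quad\text{for all }t\ge0 .
\end{equation}
These conditions define a closed set, and $\nu_x$ is concentrated on it. Let $\bar e(x):=\int a\cdot\xi\,d\nu_x$. Since $e_j\ge-LH_j$, we have $\int\eta\bar e\,dx\le\liminf\int\eta e_j\,dx$ for bounded $\eta\ge0$. In particular, $\int_{Q_4}\bar e\,dx\le c$. Integrating \eqref{eq:support} gives
\begin{equation}\label{eq:limitgrowth}
\psi(|Dv|)\le c\,\bar e\qquad\text{and}\qquad t|\sigma|\le c\,(\bar e+\psi(t))\quad\text{for all }t\ge0 .
\end{equation}
So Lemma~\ref{lem:test}, applied to $\psi$, allows us to test $\div\sigma=0$ with $\eta v$. The right-hand side of \eqref{eq:divcurl} then equals $\int\eta\,e\,dx$, where $e:=\sigma\cdot Dv\in L^1(Q_4)$. Hence $\bar e\le e$.

The negative part of $(\sigma_j(x)-\sigma_j(y))\cdot(Du_j(x)-Du_j(y))$ is at most $\D^j_t(x,y)$ where both gradients are bounded by $t$. It therefore tends to zero in measure. Thus $(a-a')\cdot(\xi-\xi')\ge0$ holds $\nu_x\otimes\nu_y$-a.e., for a.e.\ $(x,y)$. We integrate with respect to $\nu_y$ and use $\bar e\le e$. For a.e.\ $x$ and $\nu_x$-a.e.\ $(\xi,a)$ this gives
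\begin{equation}\label{eq:minty}
(a-\sigma(y))\cdot(\xi-Dv(y))\ge0\qquad\text{for a.e. }y\in Q_4 .
\end{equation}
Integrating with respect to $\nu_x$ in the same way shows that $\B(x,y)\ge0$ a.e.

Next we average \eqref{eq:minty} over $y$ in balls shrinking to $x$, where $x$ is a Lebesgue point of $\sigma$, $Dv$ and $e$. We get $(a-\sigma(x))\cdot(\xi-Dv(x))\ge0$ for $\nu_x$-a.e.\ $(\xi,a)$. The $\nu_x$-integral of this expression is $\bar e(x)-e(x)\le0$. Consequently,
\begin{equation}\label{eq:equality}
\bar e=e\qquad\text{and}\qquad a\cdot\xi+e(x)=a\cdot Dv(x)+\sigma(x)\cdot\xi\quad\text{for $\nu_x$-a.e. }(\xi,a).
\end{equation}
Now $\bar e\le|\sigma||Dv|$. Take $t$ in \eqref{eq:limitgrowth} to be a large multiple of $|Dv|+1$. It follows that $(v,\sigma)$ satisfies the hypotheses of Proposition~\ref{prop:pair}, with constants depending only on $n,p,q,L$. Since $e\le c\,(|Dv|+1)^q$,
\begin{equation}\label{eq:elarge}
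\int_{Q_1}e^{s+1}\,dx\le c(s),
\end{equation}
where $e^{s+1}$ is the power of the function $e=\sigma\cdot Dv$.

\emph{Step 4: conclusion.} By \eqref{eq:support} and \eqref{eq:limitgrowth}, both $|a||Dv(x)|$ and $|\sigma(x)||\xi|$ are at most $\frac14a\cdot\xi+c\,e(x)$. So \eqref{eq:equality} gives $a\cdot\xi\le c\,e(x)$ for $\nu_x$-a.e.\ $(\xi,a)$.

Let $\eta\in C^\infty_c(Q_1)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_{1/2}$, and put $K':=K/(2L)$. We have $(e_j-K')_+=e_j-\min\{e_j,K'\}$, and the last term is equi-integrable. By \eqref{eq:divcurl}, $\bar e=e$ and \eqref{eq:elarge},
\begin{align*}
\lim_{j\to\infty}\int\eta\,(e_j-K')_+\,dx&=\int\eta\int(a\cdot\xi-K')_+\,d\nu_x\,dx\\
&\le\int_{Q_1}(c\,e-K')_+\,dx\le c(s)K^{-s}.
\end{align*}
By \eqref{eq:scaled}, $W_j\chi_{\{W_j>K\}}\le2(W_j-\frac K2)_+\le2L(e_j-K')_++2L^2H_j$. Hence
\[
\limsup_{j\to\infty}\int_{Q_{1/2}\cap\{W_j>K\}}W_j\,dx\le c_4K^{-s},\qquad c_4=c_4(n,p,q,L,s).
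\]
With $C_1:=c_4$ this contradicts the choice of the sequence, for which the integrals exceed $4^nC_1K^{-s}$.
\end{proof}

\section{Calder\'on--Zygmund estimates}\label{sect:CZ}

It remains to combine Lemma~\ref{lem:comparison} with the covering argument of \cite{AM07}.

\begin{proof}[Proof of Theorem~\ref{thm:CZ}]
Let $K\ge1$ be a constant to be fixed below, and let $\delta$ be given by Lemma~\ref{lem:comparison}. By Proposition~\ref{prop:VMD}, $H\in L^s_\loc(\Omega)$. Put $U:=W+\delta^{-1}H$ and $\lambda_0:=(U)_{Q_{2r}}$. If the constant $c$ in the theorem is large enough, then the assumption on $Q_{2r}$ gives $40^n\int_{Q_{2r}}U\,dx\le\delta\epsilon$.

Let $r\le\rho<\rho'\le2r$ and
\[
\lambda>\lambda_1:=\Big(\frac{80r}{\rho'-\rho}\Big)^n\lambda_0 .
\]
For $x\in Q_\rho$ and $\frac1{40}(\rho'-\rho)\le\ell\le\rho'-\rho$ we have $Q_\ell(x)\subset Q_{\rho'}$ and $(U)_{Q_\ell(x)}<\lambda$. Thus for a.e.\ $x\in Q_\rho$ with $W(x)>K\lambda$ there is a largest $\ell<\frac1{40}(\rho'-\rho)$ with $(U)_{Q_\ell(x)}=\lambda$. By Vitali's lemma we can select disjoint cubes $P_i$ among these so that the cubes $5P_i$ cover almost all of $Q_\rho\cap\{W>K\lambda\}$. They satisfy
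\[
40P_i\subset Q_{\rho'},\qquad(U)_{40P_i}\le\lambda,\qquad\lambda|40P_i|=40^n\int_{P_i}U\,dx\le\delta\epsilon .
\]
So Lemma~\ref{lem:comparison} applies in each $40P_i$. Since $\lambda|P_i|\le2\int_{P_i\cap\{U>\lambda/2\}}U\,dx$, summation gives
\[
\int_{Q_\rho\cap\{W>K\lambda\}}W\,dx\le\frac{c(n)C_1}{K^s}\bigg(\int_{Q_{\rho'}\cap\{W>\lambda/4\}}W\,dx+\frac1\delta\int_{Q_{\rho'}\cap\{H>\delta\lambda/4\}}H\,dx\bigg).
\]

For $N>0$ let $X(\rho):=\int_{Q_\rho}W\min\{W,N\}^{s-1}\,dx<\infty$. We multiply the last inequality by $(s-1)K^{s-1}\lambda^{s-2}$ and integrate over $\lambda\in(0,N/K)$. For $\lambda\le\lambda_1$ we bound its left-hand side by $\lambda_0|Q_{2r}|$ instead. The result is
\[
X(\rho)\le\frac{c(n,s)C_1}K\bigg(X(\rho')+\delta^{-s}\int_{Q_{2r}}H^s\,dx\bigg)+K^{s-1}\Big(\frac{80r}{\rho'-\rho}\Big)^{n(s-1)}\lambda_0^s\,|Q_{2r}| .
\]
Fix $K$ so that $c(n,s)C_1/K\le\frac12$. This also fixes $\delta$. The iteration lemma \cite[Lemma~6.1]{Giu} gives
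\[
X(r)\le c\,\lambda_0^s\,|Q_{2r}|+c\int_{Q_{2r}}H^s\,dx .
\]
We let $N\to\infty$ and use $\lambda_0^s\le c\,(W)_{Q_{2r}}^s+c\fint_{Q_{2r}}H^s\,dx$. This is the claimed estimate. Every point of $\Omega$ is the center of an admissible cube, so $W\in L^s_\loc(\Omega)$.
\end{proof}

\end{document}
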